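\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Likelihood Ratio Confidence Sets for Arbitrary Functionals\\ of a Mixing Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In nonparametric mixture models, some features of the mixing distribution can be estimated at the parametric rate and others only at logarithmic rates. We show that one likelihood ratio procedure, with a fixed chi-square cutoff and no tuning parameter, gives valid confidence sets (CSs) for all of them. The model is the Gaussian location mixture on a known compact interval, with a true mixing distribution that dominates a multiple of Lebesgue measure. For any $q$ bounded linear functionals, the $\chi^2_{q+1}$ cutoff is asymptotically valid, uniformly over the functionals and the mixing distribution. Along a set of sample sizes of logarithmic density one, the $\chi^2_q$ cutoff is valid uniformly over the functionals and cannot be lowered. For functionals with jumps, such as the mixing distribution function at any finite number of points, the $\chi^2_1$ cutoff is valid along all sample sizes. For every scalar linear functional, the length of the CS is of the smallest possible order. The proofs rest on a description of the local parameter space as a box in which at most one side has length of order one.
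\end{abstract}

\section{Introduction}

In empirical Bayes and deconvolution problems it is seldom clear in advance how much the data can say about a given feature of the latent distribution. Its mean is estimable at rate $n^{-1/2}$. Its distribution function is identified but is estimable only at a logarithmic rate. Posterior expectations range from one extreme to the other. An analyst would therefore like a single way of forming confidence sets (CSs) that does not require knowing which case applies.

The natural candidate is to profile the nonparametric likelihood and compare the likelihood ratio (LR) with a chi-square quantile, as discussed by Lindsay (1995). Its validity is far from evident. The parameter is infinite dimensional, the maximum likelihood estimator is discrete and so lies on the boundary of the parameter space, and most functionals have no influence function. In finite-dimensional Gaussian problems with positivity constraints, the validity of the $\chi^2_1$ cutoff for all linear functionals was known as the Burrus conjecture, and it is false (Batlle et al., 2023). To our knowledge, whether any fixed cutoff works for all functionals of a nonparametric mixture has remained open.

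We answer this question for Gaussian location mixtures on a known compact interval, when the true mixing distribution has a density bounded away from zero or, more generally, dominates such a density. There are three results. Theorem \ref{t:all} covers every bounded measurable functional, including functionals that change with the sample size. Uniformly, one degree of freedom more than in Wilks' theorem suffices, and for almost all sample sizes on the logarithmic scale no extra degree of freedom is needed. Theorem \ref{t:jump} shows that the $\chi^2_1$ cutoff is valid along all sample sizes for functionals with jumps. This includes the prior distribution function and posterior sign probabilities. Theorem \ref{t:length} shows that the intervals attain the order of the two-point lower bound for all linear functionals at once.

The reason is geometric. In suitable orthonormal coordinates, the local parameter space lies between two boxes whose $l$th sides are about $\sqrt l$ times shorter than the preceding ones. Hence about $\log n/\log\log n$ coordinates are effectively unrestricted, at most one is subject to a binding constraint, and the rest are effectively known. The unrestricted coordinates can be moved by small perturbations of the mixing density, and every linear functional is linear in these perturbations however rough it is. Isolating a \emph{single} intermediate coordinate requires the sides of the box up to constant factors. We obtain them from the Harish-Chandra--Itzykson--Zuber (HCIZ) formula and a convexity argument.

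\paragraph{Literature Review.} The nonparametric maximum likelihood estimator goes back to Kiefer and Wolfowitz (1956). Wilks theorems are available for directly observed distributions (Owen, 1988) and for $\sqrt n$-estimable parameters of semiparametric models (Murphy and van der Vaart, 1997). Banerjee and Wellner (2001) obtain a different pivotal limit for monotone functions. Aza\"is, Gassiat and Mercadier (2009) study LR tests of the order of a mixture. These results do not cover general functionals of a Gaussian mixing distribution.

The closest work on our inference problem is Ignatiadis and Wager (2022). Their $F$-localization intervals project a confidence set for the marginal distribution, and so pay for covering all functionals simultaneously. Their AMARI intervals construct a separate affine estimator for each functional, using a pilot estimate and a bound on the worst-case bias. Universal inference (Wasserman, Ramdas and Balakrishnan, 2020) is valid in finite samples but changes the statistic. We keep the ordinary LR statistic and a fixed cutoff, at the price of an assumption on the true mixing distribution that these methods do not need.

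Expanding the criterion in a local reduced-form parameter, which enters the proofs but not the procedure, is a technique of Chen, Christensen and Tamer (2018). They use it to justify a $\chi^2_1$ cutoff for scalar subvectors in a class of partially identified parametric models. Here the reduced form has growing dimension and its range is not approximately a cone. The Hermite expansion of a Gaussian mixture in its moments is standard (see, e.g., Wu and Yang, 2020). The benchmark for length is the modulus of continuity of Donoho and Liu (1991) and Cai and Low (2004).

Section \ref{s:proc} describes the procedure, Section \ref{s:theory} gives its large sample properties, and Section \ref{s:ex} presents examples. Section \ref{s:conc} concludes and states what is left open. All proofs are in Appendix \ref{a:proofs}.

\section{Description of the Procedure}\label{s:proc}

Let $\Theta=[-M,M]$, let $\G$ be the set of probability measures on $\Theta$, and let $\varphi$ be the standard normal density. We observe an i.i.d.\ sample $X_1,\ldots,X_n$ from $f_0=f_{G_0}$, where $G_0\in\G$ and
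\[
 f_G(x)=\int\varphi(x-\theta)\,G(d\theta),\qquad L_n(G)=\sum_{i=1}^n\log f_G(X_i).
\]
Let $\mathcal H_q$ be the set of bounded measurable functions $h:\Theta\to\R^q$. The object of interest is $\int h\,dG_0$ for some $h\in\mathcal H_q$. Write $\chi^2_{d,\alpha}$ for the $\alpha$ quantile of the $\chi^2_d$ distribution.

\medskip
\centerline{\sc [Procedure: Confidence sets for functionals of $G_0$]}
\begin{enumerate}
\item For $t\in\R^q$ compute the profile LR statistic
\[
 Q_n(t;h)=2\Big[\sup_{G\in\G}L_n(G)-\sup\Big\{L_n(G):G\in\G,\ \int h\,dG=t\Big\}\Big].
\]
\item Choose a cutoff $\zeta=\chi^2_{d,\alpha}$, with $d=q+1$, $q$ or $1$ as justified in Section \ref{s:theory}.
\item The $100\alpha\%$ CS is $\widehat\Psi(h;\zeta)=\{t:Q_n(t;h)\le\zeta\}$.
\end{enumerate}
Both maximizations are concave programs, and the CS is convex. It covers $\int h\,dG_0$ if and only if
\[
 Q_n(h):=Q_n\Big(\int h\,dG_0;h\Big)\le\zeta .
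\]

\begin{remark}\label{r:ratio}
For a ratio $\int h_1\,dG/\int h_2\,dG$ with $h_2>0$, report $\{t:Q_n(0;h_1-th_2)\le\zeta\}$. At the true value $t_0$ the statistic equals $Q_n(h_1-t_0h_2)$, so the coverage results below apply.
\end{remark}

\section{Large Sample Properties}\label{s:theory}

\subsection{The local parameter space}

For $b>0$, let $\G_b$ be the set of $G\in\G$ such that $G(B)\ge b\,\mathrm{Leb}(B)$ for all Borel sets $B\subseteq\Theta$.

\begin{assumption}\label{a:main} (Interior mixing distribution) $G_0\in\G_b$ for some $b>0$. \end{assumption}

\paragraph{Discussion of the Assumption:} No smoothness is imposed, and $G_0$ may have atoms. The constant $b$ need not be known. The assumption makes $G_0(d\theta)+s(\theta)d\theta$ a probability measure whenever $\int s=0$ and $\|s\|_\infty\le b$. We denote this measure by $G_0+s$. Section \ref{s:ex} shows that the assumption cannot simply be dropped.

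\medskip
Throughout, $C$ and $c$ are positive constants that depend only on $M$ and may change from line to line, and $x\asymp y$ means $c\le x/y\le C$. Unless $G_0$ is said to be fixed, statements involving $o_\p$, $O_\p$ and ``wpa1'' (with probability approaching one) hold along every sequence of true distributions in $\G_b$. We write $|\cdot|$ for the Euclidean norm, and $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(f_0)$. For a signed measure $\nu$ on $\Theta$, with total variation $\|\nu\|_{TV}$, define
\[
 k_\theta=\frac{\varphi(\cdot-\theta)}{f_0},\qquad A\nu=\int k_\theta\,\nu(d\theta).
\]
A function $s$ is identified with the measure $s(\theta)d\theta$. Note that $A(G-G_0)=f_G/f_0-1$.

Let $N=\lceil4\log n/\log\log n\rceil$ and $J=\lfloor N/2\rfloor$. Let $V$ be the $N$-dimensional space of functions $P\varphi/f_0$, where $P$ is a polynomial of degree at most $N$ with $\int P\varphi=0$. Its elements have mean zero under $f_0$. Given an orthonormal basis $u_1,\ldots,u_N$ of $V$, set
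\[
 Z_l=\frac1{\sqrt n}\sum_{i=1}^nu_l(X_i),\qquad \gamma_l(\nu)=\sqrt n\,\ip{A\nu}{u_l},\qquad D(G)=|Z-\gamma(G-G_0)|^2 .
\]
Thus $\E Z=0$ and $\E ZZ'=I_N$. Subvectors are written $Z_{\le j}$, $Z_{>j}$ and so on.

\begin{lemma}\label{l:quad} For any nonrandom orthonormal basis of $V$:\\
(i) $2[L_n(G)-L_n(G_0)]=|Z|^2-D(G)+o_\p(1)$ uniformly over $G\in\G$ with $|\gamma(G-G_0)|\le\log n$;\\
(ii) wpa1, $L_n(G)-L_n(G_0)\le-(\log n)^2/4$ for all other $G\in\G$;\\
(iii) if $\Pi_n$ are nonrandom orthogonal projections of fixed rank $d$, then $|\Pi_nZ|^2\rightsquigarrow\chi^2_d$.
\end{lemma}

Let $\G(h)=\{G\in\G:\int h\,dG=\int h\,dG_0\}$. Since $G_0\in\G(h)$ and $|Z|=o_\p(\log n)$, the lemma gives, uniformly in $h$,
\begin{equation}\label{e:Q}
 Q_n(h)=\inf_{G\in\G(h)}D(G)-\inf_{G\in\G}D(G)+o_\p(1).
\end{equation}
The next lemma is the main technical result. Part (i) places the local parameter space inside a box, and part (ii) shows that a comparable box is reached by bounded perturbations that depend linearly on the coordinates.

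\begin{lemma}\label{l:box}
For every $G_0\in\G$ there are numbers $\sigma_0,\sigma_1,\ldots$, not depending on $n$, with
\begin{equation}\label{e:gap}
 \sigma_0\asymp1,\qquad \sigma_l\asymp\sigma_{l-1}/\sqrt l\quad(l\ge1).
\end{equation}
Put $r_l=\sqrt n\,\sigma_l$. For all $n\ge n_0(M)$ there is an orthonormal basis of $V$ such that:\\
(i) for $0\le j\le J$ and every signed measure $\nu$ with $\nu(\Theta)=0$,
\[
 \Big\|\sqrt n\,A\nu-\sum_{l\le j}\gamma_l(\nu)u_l\Big\|\le Cr_{j+1}\|\nu\|_{TV};
\]
(ii) for $1\le j\le J$ there is a linear map $S_j:\R^j\to L^\infty(\Theta)$ with $\int S_ja=0$, $\gamma_{\le j}(S_ja)=a$ and
\[
 \|S_ja\|_\infty\le\frac1{r_j}\sum_{l=1}^j\kappa_{j-l}|a_l|,
\]
where $(\kappa_i)_{i\ge0}$ is a summable sequence that depends only on $M$.
\end{lemma}

From now on we use this basis. Call a sequence of index pairs $(j,k)$ a \emph{split} if $k\in\{j,j+1\}$, $r_j\to\infty$, $r_{k+1}\to0$ and $j\sim\log n/\log\log n$. Coordinates up to $j$ are then unrestricted and those beyond $k$ are negligible. A set $\N\subseteq\mathbb N$ has \emph{logarithmic density one} if the sum of $1/n'$ over $n'\le n$ with $n'\notin\N$ is $o(\log n)$.

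\begin{lemma}\label{l:split}
(i) Along every sequence of true distributions there is a split with $k=j+1$.\\
(ii) For each fixed $G_0$ there is a set $\N(G_0)$ of logarithmic density one along which there is a split with $k=j$.
\end{lemma}

\subsection{Coverage properties for arbitrary functionals}

\begin{theorem}\label{t:all}
Let $q\ge1$, $\alpha\in(0,1)$ and $b>0$. Then:
\begin{align*}
 \text{(i)}\quad&\liminf_{n\to\infty}\ \inf_{G_0\in\G_b}\ \inf_{h\in\mathcal H_q}\ \p\big(Q_n(h)\le\chi^2_{q+1,\alpha}\big)\ge\alpha;\\
 \text{(ii)}\quad&\lim_{n\to\infty,\ n\in\N(G_0)}\ \inf_{h\in\mathcal H_q}\ \p\big(Q_n(h)\le\chi^2_{q,\alpha}\big)=\alpha\qquad\text{for each }G_0\in\G_b .
\end{align*}
\end{theorem}

The set $\N(G_0)$ does not depend on $h$, $q$ or $\alpha$. For a scalar functional at the 95\% level, the two cutoffs are $5.99$ and $3.84$.

\begin{remark}
The CS is not the projection of a confidence set for $G_0$. The proofs show that $2[\sup_\G L_n-L_n(G_0)]=|Z_{\le j}|^2+O_\p(1)$, which diverges by Lemma \ref{l:quad}(iii). So a likelihood level set with a fixed cutoff excludes $G_0$ wpa1, although its image under each functional has the stated coverage.
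\end{remark}

\subsection{Coverage properties for functionals with jumps}

For discontinuous functionals, neither the extra degree of freedom nor the restriction to $\N(G_0)$ is needed.

\begin{theorem}\label{t:jump}
Let $h\in\mathcal H_q$ have bounded variation, and suppose that its jumps $h(\theta+)-h(\theta-)$, $\theta\in(-M,M)$, span $\R^q$. Then, for every $\alpha\in(0,1)$ and $b>0$:\\
(i) $\liminf_{n\to\infty}\inf_{G_0\in\G_b}\p(Q_n(h)\le\chi^2_{1,\alpha})\ge\alpha$;\\
(ii) for each $G_0\in\G_b$, $Q_n(h)\to0$ in probability along $\N(G_0)$.
\end{theorem}

The cutoff in (i) does not depend on $q$. The restriction on such a functional can be met by a rapidly oscillating perturbation of $G_0$ that the data cannot detect, so only the intermediate coordinate contributes to the statistic. Part (ii) shows that the CS is conservative for these functionals. The next result shows that this does not affect the order of its length.

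\subsection{Length of the confidence intervals}

For $h\in\mathcal H_1$ define the modulus of continuity at $G_0$,
\[
 \omega_n(h)=\sup\Big\{\Big|\int h\,d(G-G_0)\Big|:\ G\in\G,\ \int\frac{(f_G-f_0)^2}{f_0}\le\frac1n\Big\}.
\]

\begin{theorem}\label{t:length} Let Assumption \ref{a:main} hold.\\
(i) For each $\zeta>0$ there are random variables $K_n=O_\p(1)$ such that, wpa1, the length of $\widehat\Psi(h;\zeta)$ is at most $K_n\,\omega_n(h)$ for all $h\in\mathcal H_1$ simultaneously.\\
(ii) Let $\alpha\in(\frac12,1)$ and $\delta=\alpha-\frac12$. Any interval for $\int h\,dG$ with coverage at least $\alpha$ at every $G\in\G_{b/2}$ has length at least $\delta\,\omega_n(h)/2$ with probability at least $\delta$ under $G_0$.
\end{theorem}

Part (ii) is the usual two-point bound and is included for comparison. By Theorem \ref{t:all}(i), our interval with cutoff $\chi^2_{2,\alpha}$ has asymptotic coverage at least $\alpha$ uniformly over $\G_{b/2}$. It therefore has the optimal order of length among such intervals, for every linear functional.

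\section{Examples}\label{s:ex}

\subsection{Example 1: the mixing distribution function}

Let $h(\theta)=(1\{\theta\le t_1\},\ldots,1\{\theta\le t_q\})$ for distinct interior points $t_1,\ldots,t_q$. Theorem \ref{t:jump} gives a joint CS for the distribution function of $G_0$ at these points, using the cutoff $\chi^2_{1,\alpha}$ for every fixed $q$.

\subsection{Example 2: posterior expectations}

For bounded measurable $g$, the posterior expectation of $g(\theta)$ given $X=x$ is a ratio with $h_1(\theta)=g(\theta)\varphi(x-\theta)$ and $h_2(\theta)=\varphi(x-\theta)$. By Remark \ref{r:ratio}, Theorem \ref{t:all} applies uniformly over $g$ and $x$. For the posterior sign probability, $g(\theta)=1\{\theta\le0\}$, the function $h_1-t_0h_2$ has a jump at zero. Theorem \ref{t:jump} then justifies the cutoff $\chi^2_{1,\alpha}$ at each fixed $x$ and $G_0$.

\subsection{Example 3: a degenerate mixing distribution}

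Let $G_0$ be the point mass at zero, which violates Assumption \ref{a:main}, and let $h(\theta)=\theta^2$. Then $\G(h)=\{G_0\}$. Consider the submodel that puts mass $\frac12$ at each of $\mu\pm\sqrt v$, with $v\ge0$. Its scores at $(0,0)$ are $x$ and $(x^2-1)/2$. By Chernoff (1954), its LR statistic converges in law to $\xi_1^2+\max(\xi_2,0)^2$ with $\xi_1,\xi_2$ independent standard normal. Since $Q_n(h)$ is at least this statistic, the $\chi^2_1$ cutoff under-covers for all large $n$.

\section{Conclusion}\label{s:conc}

For Gaussian mixtures with an interior mixing distribution on a compact interval, the ordinary profile likelihood with a fixed chi-square cutoff gives valid CSs for every bounded functional, and intervals of optimal order of length for every linear one.

We have not determined whether the exceptional sample sizes in Theorem \ref{t:all}(ii) can be removed for all functionals, that is, whether the extra degree of freedom in part (i) is ever needed. Our results are asymptotic, the number of unrestricted coordinates grows very slowly, and we make no claim about finite-sample accuracy. Unknown or unbounded support and other kernels are not covered.

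\appendix

\section{Proofs and Additional Results}\label{a:proofs}

Write $f_0=\varphi e^{\Lambda}$, where $\Lambda(x)=\log\int e^{\theta x-\theta^2/2}G_0(d\theta)$. Then
\begin{equation}\label{e:Lambda}
 |\Lambda(x)|\le M|x|+M^2/2,\qquad|\Lambda'|\le M,\qquad0\le\Lambda''\le M^2 .
\end{equation}
In particular $\sup_{\theta\in\Theta}\|k_\theta\|\le C$, and each moment of $e^{\pm\Lambda}$ under $\varphi$ is bounded uniformly in $G_0$.

\subsection{Additional Lemmas on Gram Determinants}

Let $e_\theta=e^{\theta^2/2}k_\theta$ and $w=\varphi e^{-\Lambda}$, so that $\ip{e_s}{e_t}=\int e^{(s+t)x}w(x)dx$. For $\theta,\theta'\in\R^d$ let $\Delta(\theta)=\prod_{i<l}(\theta_l-\theta_i)$ and
\[
 B_d(\theta,\theta')=\frac{\det[\ip{e_{\theta_i}}{e_{\theta'_l}}]_{i,l\le d}}{\Delta(\theta)\Delta(\theta')},\qquad B_0=1 .
\]
The HCIZ formula (Harish-Chandra, 1957; Itzykson and Zuber, 1980) states that
\[
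 \det[e^{\theta_ix_l}]=\frac{\Delta(\theta)\Delta(x)}{\prod_{i<d}i!}\,I(\theta,x),\qquad I(\theta,x)=\int e^{\tr(\mathrm{diag}(\theta)\,U\,\mathrm{diag}(x)\,U^*)}dU,
\]
where $dU$ is Haar probability measure on the unitary group. With Andr\'eief's identity this gives, for a constant $c_d>0$,
\begin{equation}\label{e:B}
 B_d(\theta,\theta')=c_d\int_{\R^d}I(\theta,x)I(\theta',x)\Delta(x)^2\prod_lw(x_l)\,dx .
\end{equation}
Hence $B_d$ extends to a smooth positive function that is symmetric in $\theta$ and in $\theta'$. It is log-convex, being a mixture of exponentials of linear functions.

Call $\theta\in\Theta^d$ \emph{regular} if its ordered entries can be written $\theta_i=-M\cos(\pi t_i)$ with $t_i\in[0,1]$ and $|d\,t_i-i|\le2$. Let $T_d$ be the Chebyshev polynomial of degree $d$. For $|y|\le\frac12$ let $\theta^{d,y}$ be the vector of the $d$ solutions of $T_d(\theta/M)=y$. Its $i$th entry has $t_i\in((i-1)/d,i/d)$. So $\theta^{d,y}$ is regular, and it remains regular if one entry is deleted or any one point of $\Theta$ is added. Put
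\[
 \beta_d=B_d(\theta^{d,0},\theta^{d,0}),\qquad\sigma_d=(M/2)^d\sqrt{\beta_{d+1}/\beta_d}.
\]

\begin{lemma}\label{l:B}
$B_d(\theta,\theta')\asymp\beta_d$ for all $d\ge1$ and all regular $\theta,\theta'\in\Theta^d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:B}]
Let $F(\theta,\theta')=\log B_d(\theta,\theta')-\log B_d(0,0)$. We first show that
\begin{equation}\label{e:crude}
 |F(\theta,\theta')|\le Cd\qquad\text{whenever all entries of $\theta$ and $\theta'$ lie in $[-M-1,M+1]$.}
\end{equation}
Let $Y$ be a $d\times d$ random Hermitian matrix with density proportional to $\exp(-\frac12\tr Y^2-\tr\Lambda(Y))$. Its eigenvalues $x$ have density proportional to $\Delta(x)^2\prod w(x_l)$, so $e^F=\E[I(\theta,x)I(\theta',x)]$ by \eqref{e:B}. By unitary invariance, $\E Y=\mu I_d$ for some $\mu$. Integration by parts along the identity matrix gives $\E\tr(Y+\Lambda'(Y))=0$, so $|\mu|\le M$. Jensen's inequality now gives $F\ge\mu\sum_i(\theta_i+\theta'_i)\ge-Cd$.

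For the upper bound, $\tr\Lambda(Y)$ is convex in $Y$ because $\Lambda$ is convex (Klein's lemma; see Anderson, Guionnet and Zeitouni, 2010). By Brascamp and Lieb (1976), if a density is a log-concave function times the standard Gaussian density, then a linear form has variance at most its squared norm. Applying this to every exponential tilt of $Y$ gives
\[
 \E\,I(\theta,x)^2\le\E\,I(2\theta,x)=\E\,e^{2\sum_i\theta_iY_{ii}}\le e^{2\mu\sum_i\theta_i+2|\theta|^2}\le e^{Cd}.
\]
The Cauchy--Schwarz inequality completes the proof of \eqref{e:crude}.

Now fix $\theta'\in\Theta^d$, let $\theta\in\Theta^d$ be in increasing order, and let $\partial_i$ denote differentiation in $\theta_i$. Since $F$ is convex and symmetric in $\theta$, we have $\partial_1F\le\cdots\le\partial_dF$. Raising the entries $i,\ldots,d$ by one and using convexity and \eqref{e:crude} gives $(d-i+1)\partial_iF\le\sum_{l\ge i}\partial_lF\le Cd$. Lowering the entries $1,\ldots,i$ by one gives $i\,\partial_iF\ge-Cd$. Therefore
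\[
 |\partial_iF|\le Cd/d_i,\qquad d_i=\min(i,d+1-i).
\]
The ordered regular vectors form a convex set, on which $\theta_i$ ranges over an interval of length at most $Cd_i/d^2$. On this set $F(\cdot,\theta')$ thus varies by at most $\sum_i(Cd/d_i)(Cd_i/d^2)\le C$. The same argument applies to $\theta'$.
\end{proof}

Let $E_{d,y}$ be the span of $k_{\theta_1},\ldots,k_{\theta_d}$, where $\theta=\theta^{d,y}$. Let $k_1^*,\ldots,k_d^*$ be the dual basis in $E_{d,y}$, so that $\ip{k_i^*}{k_{\theta_l}}=1\{i=l\}$.

\begin{lemma}\label{l:nodes} For all $d\ge1$ and $|y|\le\frac12$:\\
(i) $\sup_{s\in\Theta}\dist(k_s,E_{d,0})\le C\sigma_d$;\\
(ii) $\|k_i^*\|\le C/(\sigma_{d-1}|T_d'(\theta_i/M)|)$ and $\sum_i\|k_i^*\|\le C/\sigma_{d-1}$;\\
(iii) the numbers $\sigma_d$ satisfy \eqref{e:gap}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:nodes}]
Let $\theta=\theta^{d,y}$, let $\Gamma=[\ip{e_{\theta_i}}{e_{\theta_l}}]$, and let $P^\perp$ be the projection onto the orthogonal complement of $E_{d,y}$. Put
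\[
 \Omega(s)=\prod_i(s-\theta_i)=2(M/2)^d\,(T_d(s/M)-y).
\]
The Schur complement formula and Cramer's rule give
\begin{align}
 \ip{P^\perp e_s}{P^\perp e_t}&=\Omega(s)\Omega(t)\,\frac{B_{d+1}((\theta,s),(\theta,t))}{B_d(\theta,\theta)},\label{e:schur}\\
 (\Gamma^{-1})_{il}&=\frac1{\Omega'(\theta_i)\Omega'(\theta_l)}\,\frac{B_{d-1}(\theta^{(i)},\theta^{(l)})}{B_d(\theta,\theta)},\label{e:cramer}
\end{align}
where $\theta^{(i)}$ is $\theta$ with its $i$th entry deleted. By Lemma \ref{l:B}, the ratios of $B$'s in \eqref{e:schur} and \eqref{e:cramer} are positive and of order $\beta_{d+1}/\beta_d$ and $\beta_{d-1}/\beta_d$, respectively.

Part (i) follows from \eqref{e:schur} with $s=t$ and $y=0$. The first bound in (ii) follows from \eqref{e:cramer} with $i=l$, since $\|k_i^*\|^2=e^{\theta_i^2}(\Gamma^{-1})_{ii}$ and $\Omega'(\theta_i)=(M/2)^{d-1}T_d'(\theta_i/M)$. The second follows because $|T_d'(\theta_i/M)|\ge d\sqrt{1-y^2}$.

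For (iii), first note that $\sigma_0^2=\int w\asymp1$. Take $y=0$ and let $x\in\R^d$ have density proportional to $\det[e^{\theta_ix_l}]^2\prod w(x_l)$. By Andr\'eief's identity,
\[
 \log\det[\ip{e_{\theta_i+t}}{e_{\theta_l+t'}}]=\log\det\Gamma+\log\E\,e^{(t+t')\sum_lx_l}.
\]
Apply $\partial_t\partial_{t'}$ at zero and write $\dot e_s=\partial_se_s$. This gives
\[
 \Var\Big(\sum_lx_l\Big)=\sum_{i,l}(\Gamma^{-1})_{il}\,\ip{P^\perp\dot e_{\theta_i}}{P^\perp\dot e_{\theta_l}} .
\]
Differentiating \eqref{e:schur} at the zeros of $\Omega$ shows that the inner product equals $\Omega'(\theta_i)\Omega'(\theta_l)$ times a positive number of order $\beta_{d+1}/\beta_d$. By \eqref{e:cramer}, each of the $d^2$ terms is therefore positive and of order $\beta_{d+1}\beta_{d-1}/\beta_d^2$. Hence
\begin{equation}\label{e:var}
 \Var\Big(\sum_lx_l\Big)\asymp d^2\,\sigma_d^2/\sigma_{d-1}^2 .
\end{equation}

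It remains to show that this variance is of order $d$. Adding $t$ to every $x_l$ multiplies the squared determinant by $e^{2t\sum\theta_i}$. So minus the score of $x$ in that direction is
\[
 \mathcal S=\sum_l(x_l+\Lambda'(x_l))-2\sum_i\theta_i .
\]
Integration by parts gives $\E\mathcal S=0$, $\E[\mathcal S\sum_lx_l]=d$ and $\E\mathcal S^2=\E\sum_l(1+\Lambda''(x_l))\le(1+M^2)d$. By Cauchy--Schwarz, $\Var(\sum_lx_l)\ge d/(1+M^2)$. For the upper bound, the points $x_l$ form a determinantal process whose kernel is an orthogonal projection $K$ of rank $d$. For bounded $g$, viewed as a multiplication operator,
\[
 \Var\Big(\sum_lg(x_l)\Big)=\tr(Kg^2K)-\tr((KgK)^2)\le d\|g\|_\infty^2 .
\]
Taking $g=\Lambda'$ gives $\Var(\sum_lx_l)\le2\E\mathcal S^2+2M^2d\le Cd$. With \eqref{e:var}, this proves (iii).
\end{proof}

Since $(l+i)!/l!\ge i!$, relation \eqref{e:gap} implies
\begin{equation}\label{e:decay}
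 \sigma_{l+i}\le\sigma_l\,C^i/\sqrt{i!},\qquad c^{l+1}/\sqrt{l!}\le\sigma_l\le C^{l+1}/\sqrt{l!}.
\end{equation}

\subsection{Proofs of the Lemmas in Section \ref{s:theory}}

Let $H_l$ be the monic Hermite polynomials, so that $\int H_l^2\varphi=l!$ and $\ip{k_\theta}{H_l}=\theta^l$. Write $[\cdot]_p$ for the $L^p(\varphi)$ norm. Nelson's (1973) inequality states that $[P]_p\le(p-1)^{l/2}[P]_2$ for $p\ge2$ and polynomials $P$ of degree at most $l$. With \eqref{e:Lambda} and Cauchy--Schwarz, it gives
\begin{equation}\label{e:herm}
 \|H_l\|^2+\|H_le^{-\Lambda}\|^2\le C\,3^l\,l!\,.
\end{equation}
If $\nu(\Theta)=0$, then
\begin{equation}\label{e:expand}
 A\nu=e^{-\Lambda}\sum_{l\ge1}\frac{H_l}{l!}\int\theta^l\,\nu(d\theta).
\end{equation}
The terms with $l\le N$ lie in $V$. The remaining sum is bounded pointwise by $\|\nu\|_{TV}R$, where $R=e^{-\Lambda}\sum_{l>N}M^l|H_l|/l!$. By \eqref{e:herm} and \eqref{e:decay},
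\begin{equation}\label{e:R}
 \|R\|\le n^{-2+o(1)},\qquad\sigma_{J+1}=n^{-1+o(1)}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:quad}]
Let $v=Pe^{-\Lambda}\in V$. By H\"older's and Nelson's inequalities,
\[
 [P]_2^2\le\|v\|\,[P]_4\,[e^{\Lambda/2}]_4\le C3^{N/2}\|v\|\,[P]_2,\qquad
 \E v(X_1)^4=\int P^4e^{-3\Lambda}\varphi\le C[P]_8^4\le C7^{2N}[P]_2^4 .
\]
So $\E v(X_1)^4\le n^{o(1)}\|v\|^4$ uniformly over $V$. Part (iii) follows from Lyapunov's central limit theorem.

Let $u=(u_1,\ldots,u_N)'$. Then $\E|u(X_1)|^4\le n^{o(1)}$. Hence $\max_i|u(X_i)|=O_\p(n^{1/4+o(1)})$, and $n^{-1}\sum_iu(X_i)u(X_i)'-I_N$ has Frobenius norm $O_\p(n^{-1/2+o(1)})$. For $G\in\G$ and $\gamma=\gamma(G-G_0)$, write
\[
 f_G(X_i)/f_0(X_i)=1+y_i+\epsilon_i,\qquad y_i=\gamma'u(X_i)/\sqrt n .
\]
Here $\epsilon_i$ is the value at $X_i$ of the remainder in \eqref{e:expand} minus its projection onto $V$. So $|\epsilon_i|\le2R(X_i)+2\|R\|\,|u(X_i)|$, and \eqref{e:R} gives $\sup_G\sum_i|\epsilon_i|=o_\p(1)$. Uniformly over $|\gamma|\le\log n$,
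\[
 \sum_iy_i=Z'\gamma,\qquad\sum_iy_i^2=|\gamma|^2+o_\p(1),\qquad\max_i|y_i|=o_\p(1),\qquad\sum_i|y_i|^3=o_\p(1).
\]
Expanding the logarithm proves (i).

Since $|Z|=O_\p(\sqrt N)$, part (i) implies that wpa1 $L_n(G)-L_n(G_0)\le-(\log n)^2/4$ whenever $|\gamma|=\log n$. The function $L_n$ is concave and $\gamma$ is affine in $G$, so the bound extends to $|\gamma|>\log n$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:box}]
Relation \eqref{e:gap} is Lemma \ref{l:nodes}(iii).

\emph{Step 1: the basis and part (i).} Let $\theta=\theta^{d,0}$ and let $W_d$ be the span of the differences $k_{\theta_i}-k_{\theta_1}$, so that $\dim W_d\le d-1$. By Lemma \ref{l:nodes}(i), each $k_s$ with $s\in\Theta$ is within $C\sigma_d$ of some $\sum_ic_ik_{\theta_i}$. Taking inner products with the constant function $1$ gives $|\sum_ic_i-1|\le C\sigma_d$. Thus $k_s-k_{\theta_1}$ is within $C\sigma_d$ of $W_d$. Averaging over $s\sim G_0$ shows that the same is true of $1-k_{\theta_1}$. Therefore
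\[
 \sup_{s\in\Theta}\dist(k_s-1,W_d)\le C\sigma_d .
\]
Put $F_{J+1}=V$. For $j=J,J-1,\ldots,0$, let $F_j$ be a $j$-dimensional subspace of $F_{j+1}$ that contains the orthogonal projection of $W_{j+1}$ onto $F_{j+1}$. Let $\delta_j=\sup_s\dist(k_s-1,F_j)$. By Pythagoras' theorem, $\delta_j^2\le\delta_{j+1}^2+C\sigma_{j+1}^2$. By \eqref{e:R}, $\delta_{J+1}\le2\|R\|\le\sigma_{J+1}$ for large $n$. Summing and using \eqref{e:decay},
\begin{equation}\label{e:delta}
 \delta_j\le C\sigma_{j+1}\qquad(0\le j\le J).
\end{equation}
Choose an orthonormal basis of $V$ such that $u_1,\ldots,u_j$ span $F_j$ for each $j\le J$. If $\nu(\Theta)=0$ then $A\nu=\int(k_s-1)\nu(ds)$, so \eqref{e:delta} proves (i).

\emph{Step 2: a lower bound in $L^1$.} Let $F_l^+$ be the span of $1,u_1,\ldots,u_l$. We claim that
\begin{equation}\label{e:L1}
 \int_\Theta|\ip v{k_s}|\,ds\ge c\,\sigma_l\|v\|\qquad(v\in F_l^+,\ 1\le l\le J).
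\end{equation}
Fix $|y|\le\frac12$, and let $E=E_{l+1,y}$ and $\theta=\theta^{l+1,y}$. A unit vector $e\in E$ equals $\sum_i\ip e{k_i^*}k_{\theta_i}$. By Lemma \ref{l:nodes}(ii) and \eqref{e:delta}, its distance from $F_l^+$ is at most $C\sigma_{l+1}/\sigma_l$. This is at most $\frac12$ for $l\ge l_0(M)$. The spaces $E$ and $F_l^+$ have the same dimension, so for such $l$ every unit vector of $F_l^+$ is also within $\frac12$ of $E$. The projection of $v$ onto $E$ is $\sum_i\ip v{k_{\theta_i}}k_i^*$. Hence, for $v\in F_l^+$,
\[
 \tfrac12\|v\|\le\frac C{\sigma_l}\sum_i\frac{|\ip v{k_{\theta_i}}|}{|T_{l+1}'(\theta_i/M)|}.
\]
Integrate over $y\in[-\frac12,\frac12]$ and substitute $y=T_{l+1}(s/M)$ on each interval of monotonicity. This proves \eqref{e:L1} for $l\ge l_0$. For $l<l_0$, use $F_l^+\subseteq F_{l_0}^+$ and $\sigma_l\asymp\sigma_{l_0}$.

\emph{Step 3: part (ii).} Put $\psi_0=1$ and $\psi_l(s)=\ip{k_s}{u_l}/\sigma_l$ for $1\le l\le J$. By \eqref{e:delta}, $|\psi_l|\le C$. By \eqref{e:L1}, the $L^1(\Theta)$ distance from $\psi_l$ to the span of $\psi_0,\ldots,\psi_{l-1}$ is at least $c$. The Hahn--Banach theorem therefore gives functions $\tau_l$ with
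\[
 \|\tau_l\|_\infty\le C,\qquad\int\tau_l\psi_l=1,\qquad\int\tau_l\psi_i=0\quad(0\le i<l).
\]
The matrix $[\int\tau_l\psi_i]_{1\le l,i\le j}$ is upper triangular, with unit diagonal and entries bounded by $C$. The $(l,i)$ entry of its inverse is thus at most $(1+C)^{i-l}$ in absolute value. So there are linear combinations $s_l$ of $\tau_l,\ldots,\tau_j$ with
\[
 \int s_l\psi_i=1\{i=l\}\quad(0\le i\le j),\qquad\|s_l\|_\infty\le C^{j-l+1}.
\]
Define $S_ja=\sum_la_ls_l/r_l$. Then $\int S_ja=0$, and $\gamma_i(S_ja)=r_i\int(S_ja)\psi_i=a_i$ for $i\le j$. By \eqref{e:decay}, the bound on $\|S_ja\|_\infty$ holds with $\kappa_i=C^{i+1}/\sqrt{i!}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:split}]
Let $m$ be the smallest $l\ge1$ with $r_l\le l^{1/4}$. By \eqref{e:decay}, $m\sim\log n/\log\log n$. By the definition of $m$ and \eqref{e:gap}, $r_{m-1}>(m-1)^{1/4}$ and $r_{m+1}\le Cm^{-1/4}$. So $(m-1,m)$ is a split, which proves (i).

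For (ii), let $\lambda_n=\sqrt{\log\log n}$ and
\[
 \N(G_0)=\{n\ge16:\ |\log(\sqrt n\,\sigma_l)|\ge\lambda_n\text{ for all }l\}.
\]
For large $n\in\N(G_0)$, the largest $j$ with $r_j\ge1$ is $m-1$ or $m$. It satisfies $r_j\ge e^{\lambda_n}$ and $r_{j+1}\le e^{-\lambda_n}$, so $(j,j)$ is a split.

If $16\le n'\le n$ and $n'\notin\N(G_0)$, then $|\log n'+2\log\sigma_l|<2\lambda_n$ for some $l$. For large $n$ this forces $\sigma_l\ge1/n$, so $l\le C\log n/\log\log n$ by \eqref{e:decay}. For each $l$, the sum of $1/n'$ over such $n'$ is at most $4\lambda_n+1$. The total is $O(\log n/\lambda_n)=o(\log n)$.
\end{proof}

\subsection{Proofs of the Theorems in Section \ref{s:theory}}

\begin{lemma}\label{l:lift}
Let Assumption \ref{a:main} hold and let $(j,k)$ be a split.\\
(i) Uniformly over $G\in\G$, $D(G)=|Z_{\le k}-\gamma_{\le k}(G-G_0)|^2+|Z_{>k}|^2+o_\p(1)$.\\
(ii) Let $a\in\R^j$ be random with $|a-Z_{\le j}|=O_\p(1)$, and let $s=S_ja$. Then $\|s\|_\infty=O_\p(1/r_j)$, $G_0\pm s\in\G$ wpa1, and $D(G_0+s)=|a-Z_{\le j}|^2+|Z_{>j}|^2+o_\p(1)$.
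\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:lift}]
By Lemma \ref{l:box}(i), $|\gamma_l(\nu)|\le Cr_{\min(l,J+1)}\|\nu\|_{TV}$ whenever $\nu(\Theta)=0$. By \eqref{e:decay} and \eqref{e:R},
\[
 \sum_{k<l\le N}r_{\min(l,J+1)}\le Cr_{k+1}+Nr_{J+1}\to0 .
\]
Since $\E|Z_l|\le1$, the supremum over $G$ of $\sum_{l>k}|\gamma_l(G-G_0)|(1+|Z_l|)$ is $o_\p(1)$. This proves (i).

For (ii), $\sum_l\kappa_{j-l}|a_l|\le\sum_l\kappa_{j-l}|Z_l|+C|a-Z_{\le j}|=O_\p(1)$. So $\|s\|_\infty=O_\p(1/r_j)$, which is at most $b$ wpa1. We have $\gamma_{\le j}(s)=a$. If $k=j+1$, then also $|\gamma_k(s)|\le Cr_k\|s\|_\infty=O_\p(r_k/r_j)=o_\p(1)$ by \eqref{e:gap}. Now apply (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
It suffices to argue along arbitrary sequences $h=h_n$ and, for part (i), $G_0=G_{0,n}\in\G_b$. Let $(j,k)$ be a split. The map $a\mapsto\int h\,S_ja$ from $\R^j$ to $\R^q$ is linear and nonrandom. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of its kernel. Then $\Pi$ has rank at most $q$, so $\E|\Pi Z_{\le j}|^2\le q$.

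Take $a=Z_{\le j}-\Pi Z_{\le j}$. Then $\int h\,S_ja=0$, so $G_0+S_ja\in\G(h)$ wpa1. Lemma \ref{l:lift} gives
\[
 \inf_{\G(h)}D\le|\Pi Z_{\le j}|^2+|Z_{>j}|^2+o_\p(1),\qquad\inf_\G D\ge|Z_{>k}|^2+o_\p(1).
\]
By \eqref{e:Q},
\[
 Q_n(h)\le|\Pi Z_{\le j}|^2+\sum_{j<l\le k}Z_l^2+o_\p(1).
\]
Apart from the remainder, the right side is the squared norm of a nonrandom orthogonal projection of $Z$ of rank at most $q+k-j$. Pass to subsequences on which the rank is constant and apply Lemma \ref{l:quad}(iii). With Lemma \ref{l:split}, this proves part (i) and shows that the lower limit in part (ii) is at least $\alpha$.

For the reverse inequality, fix $G_0$, let $n\in\N(G_0)$ and $k=j$, and take $h(\theta)=(\theta,\ldots,\theta^q)$. Let $W$ be the $q$-dimensional space of polynomials in $x$ of degree at most $q$ with mean zero under $f_0$. Since $\ip{k_\theta}{H_l}=\theta^l$, the function $A(G-G_0)$ is orthogonal to $W$ for every $G\in\G(h)$.

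If $v\in L^2(f_0)$ has mean zero and is orthogonal to all $k_\theta-1$ with $\theta\in\Theta$, then the entire function $\theta\mapsto\int v(x)\varphi(x-\theta)dx$ vanishes on $\Theta$, and so $v=0$. Thus $W$ lies in the closed span of the functions $k_\theta-1$. By \eqref{e:delta}, the projection $v_j$ of each $v\in W$ onto $F_j$ therefore converges to $v$. For $G\in\G(h)$, Lemma \ref{l:box}(i) gives
\[
 \sqrt n\,|\ip{A(G-G_0)}{v_j}|\le Cr_{j+1}\|v\|\to0 .
\]
Let $\Pi$ now be the projection in $\R^j$ onto the coordinate vectors of $\{v_j:v\in W\}$. It has rank $q$ for large $n$, and $|\Pi\gamma_{\le j}(G-G_0)|\to0$ uniformly over $\G(h)$. By Lemma \ref{l:lift}(i), $\inf_{\G(h)}D\ge|\Pi Z_{\le j}|^2+|Z_{>j}|^2+o_\p(1)$. By Lemma \ref{l:lift}(ii) with $a=Z_{\le j}$, $\inf_\G D\le|Z_{>j}|^2+o_\p(1)$. Hence $Q_n(h)\ge|\Pi Z_{\le j}|^2+o_\p(1)$, and the right side converges in law to $\chi^2_q$.
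\end{proof}

\begin{proof}[Proof of Theorem \ref{t:jump}]
Let $(j,k)$ be a split and let $s=S_jZ_{\le j}$. We show that $s$ changes the functional by $o_\p(1/N)$, and then cancel this change. Write $\theta=-M\cos\vartheta$ with $\vartheta\in[0,\pi]$. Constants $C_h$ may depend on $h$.

\emph{Step 1.} Let $d=\lfloor j/2\rfloor$. Convolve each component of $h(-M\cos\vartheta)$ with a Jackson kernel (DeVore and Lorentz, 1993, Chapter 7). As $h$ has bounded variation, this gives a vector polynomial $p(\theta)=\sum_{l\le d}p_l\theta^l$ with
\[
 \sup_\Theta|p|\le C_h,\qquad\int_\Theta|h-p|\le C_h/d .
\]
The first bound implies $|p_l|\le C_hC^d$. By Lemma \ref{l:box}(i) and Lemma \ref{l:lift}(ii), $\sqrt n\|As\|\le|Z|+Cr_{j+1}\|s\|_\infty=O_\p(\sqrt N)$. Since $\sqrt{d!}=n^{1/4+o(1)}$, \eqref{e:herm} gives
\[
 \Big|\int ps\Big|=\Big|\sum_{l\le d}p_l\ip{As}{H_l}\Big|=O_\p(n^{-1/4+o(1)}).
\]
Also $|\int(h-p)s|\le C_h\|s\|_\infty/d=o_\p(1/N)$. Therefore $\int hs=o_\p(1/N)$.

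\emph{Step 2.} Choose interior points $\theta_i=-M\cos\vartheta_i$, $i=1,\ldots,q$, at which the jumps of $h$ are linearly independent. Define
\[
 g_i(\theta)=\frac1N\sum_{l=N+2}^{2N+1}\cos(l\vartheta_i)\sin(l\vartheta),
\]
so that $|g_i|\le1$. If $P$ is a polynomial of degree at most $N$, then $P(-M\cos\vartheta)\sin\vartheta$ is a sine polynomial of degree at most $N+1$. Hence $\int_\Theta Pg_i\,d\theta=0$. In particular $\int g_i=0$, and $\sqrt n\|Ag_i\|\le n^{-3/2+o(1)}$ by \eqref{e:expand} and \eqref{e:R}.

The function $\eta(\vartheta)=Mh(-M\cos\vartheta)\sin\vartheta$ has bounded variation and tends to zero at both endpoints. Integration by parts gives
\[
 N\int_\Theta hg_i\,d\theta=\int_{(0,\pi)}\sum_{l=N+2}^{2N+1}\frac{\cos(l\vartheta_i)\cos(l\vartheta)}l\,d\eta(\vartheta).
\]
The integrand is bounded by one. It converges to $\frac12\log2$ at $\vartheta=\vartheta_i$ and to zero elsewhere in $(0,\pi)$. By dominated convergence,
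\[
 N\int_\Theta hg_i\,d\theta\to\tfrac12(\log2)\,M\sin\vartheta_i\,\big(h(\theta_i+)-h(\theta_i-)\big).
\]
These limits are linearly independent. By Step 1, there are thus coefficients $z_i=o_\p(1)$ with $\sum_iz_i\int hg_i=-\int hs$.

\emph{Step 3.} The measure $G=G_0+s+\sum_iz_ig_i$ belongs to $\G(h)$ wpa1. By Step 2 and Lemma \ref{l:lift}(ii), $D(G)=D(G_0+s)+o_\p(1)=|Z_{>j}|^2+o_\p(1)$. Then \eqref{e:Q} and Lemma \ref{l:lift}(i) give
\[
 Q_n(h)\le\sum_{j<l\le k}Z_l^2+o_\p(1).
\]
Both parts now follow from Lemmas \ref{l:split} and \ref{l:quad}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:length}]
(i) Let $(j,k)$ be a split with $k=j+1$, and put $s=S_jZ_{\le j}$ and $G^*=G_0+s$. Every point of $\widehat\Psi(h;\zeta)$ equals $\int h\,dG$ for some $G$ in
\[
 \mathcal C=\{G\in\G:\ 2[\textstyle\sup_\G L_n-L_n(G)]\le\zeta+1\},
\]
and $\mathcal C$ does not depend on $h$. By Lemma \ref{l:quad}(i)--(ii), $D(G)\le D(G^*)+\zeta+1+o_\p(1)$ uniformly over $\mathcal C$. By Lemma \ref{l:lift}, uniformly over $\mathcal C$,
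\[
 |Z_{\le k}-\gamma_{\le k}(G-G_0)|^2\le Z_k^2+\zeta+1+o_\p(1),\qquad|Z_{\le k}-\gamma_{\le k}(s)|^2=Z_k^2+o_\p(1).
\]
Together with Lemma \ref{l:box}(i), this shows that
\[
 K_n':=\max\Big\{1,\ \sup_{G\in\mathcal C}\sqrt n\,\|A(G-G^*)\|\Big\}=O_\p(1).
\]
For $G\in\mathcal C$, the measure $G_0+\frac12(G-G^*)$ is the average of $G$ and $G_0-s$, so wpa1 it belongs to $\G$. By convexity, so does $G_0+(G-G^*)/(2K_n')$. The latter is feasible in the definition of $\omega_n(h)$. Hence $|\int h\,d(G-G^*)|\le2K_n'\omega_n(h)$ for all $G\in\mathcal C$ and all $h$, and (i) holds with $K_n=4K_n'$.

(ii) Choose $G$ feasible in the definition of $\omega_n(h)$ with $|\int h\,d(G-G_0)|\ge\omega_n(h)/2$. Let $G_\delta=G_0+\delta(G-G_0)$, which belongs to $\G_{b/2}$. The chi-square divergence between the laws of the sample under $G_\delta$ and $G_0$ is at most $e^{\delta^2}-1$. Their total variation distance is therefore at most $\frac12(e^{\delta^2}-1)^{1/2}\le\delta$. Under $G_0$, the interval contains both $\int h\,dG_0$ and $\int h\,dG_\delta$ with probability at least $2\alpha-1-\delta=\delta$. These two values differ by at least $\delta\,\omega_n(h)/2$.
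\end{proof}

\end{document}
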